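\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Main Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\WB}{\mathscr{W}^{\mathrm{Bor}}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\lex}{\operatorname{lex}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\swc}{\mathsf{c}}
\newcommand{\swo}{\mathsf{o}}

\begin{document}

\title{Recovering a manifold from its Wadge hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wadge degrees of the Borel subsets of a connected manifold, viewed as an abstract partial order, determine its dimension. In particular, the spaces $\RR^n$ have pairwise non-isomorphic Wadge hierarchies. Under the Axiom of Choice, the hierarchy of all subsets is a complete invariant: two connected manifolds without boundary have isomorphic Wadge hierarchies if and only if they are homeomorphic. Both results come from a theorem about arbitrary isomorphisms between Wadge hierarchies, which also shows that such isomorphisms preserve the difference hierarchy, up to complementation.
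\end{abstract}

\maketitle

\section{Introduction}

Our base theory is $\mathsf{ZF}+\mathsf{DC}$, and the Axiom of Choice $\mathsf{AC}$ is used only in Section~\ref{sec:two}. For subsets $A,B$ of a space $X$, write $A\le B$ if $A=f^{-1}(B)$ for some continuous $f\colon X\to X$. The partial order induced by this quasi-order is the \emph{Wadge hierarchy} $\W_X$. Its restriction to Borel sets is denoted by $\WB_X$. Manifolds are topological, Hausdorff, second countable, and of positive dimension.

Wadge \cite{Wadge} described the Borel part of the hierarchy on the Baire space. Carroy, Motto Ros and Scamperti \cite{CMS} classified the hierarchies of all zero-dimensional Polish spaces up to isomorphism, under determinacy or for Borel sets. There are only $\aleph_1$ isomorphism types, and they retain little of the topology of the space. The last section of \cite{CMS} points to the isomorphism problem in positive dimension, which is the subject of this paper.

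The known results in positive dimension show that no comparable description is available. The hierarchy on $\RR$ is ill-founded by work of Hertling \cite{Hertling}, and it was studied further by Ikegami, Schlicht and Tanaka \cite{IST}. See \cite{MSS} for other spaces. Schlicht \cite{Schlicht} proved that a Polish space $X$ has positive dimension exactly when $\WB_X$ has an uncountable antichain. So the order distinguishes dimension zero from the rest. To our knowledge, it was not known whether it distinguishes, say, $\RR^2$ from $\RR^3$.

\begin{maintheorem}\label{main1}
Let $X$ and $Y$ be connected, locally connected Polish spaces. Let $\Phi$ be an order-isomorphism from $\WB_X$ onto $\WB_Y$, or from $\W_X$ onto $\W_Y$.
\begin{enumerate}
\item Suppose that $X$ and $Y$ contain copies of $[0,1]^2$. Then, possibly after composition with complementation, $\Phi$ maps the degrees of $D_\xi(\bS^0_1)$ sets onto the degrees of $D_\xi(\bS^0_1)$ sets, for all $1\le\xi<\omega_1$ (Theorem~\ref{thm:diff}).
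\item If $X$ and $Y$ are manifolds, with or without boundary, then $\dim X=\dim Y$ (Corollary~\ref{cor:dim}).
\end{enumerate}
\end{maintheorem}

The dimension is recovered as the largest $k$ for which there is a $D_k(\bS^0_1)$-complete set (Theorem~\ref{thm:bounded}). Main Theorem~\ref{main1} applies to the full hierarchy both under determinacy and under choice. Under choice, the hierarchy determines the space itself.

\begin{maintheorem}[$\mathsf{AC}$]\label{main2}
Let $X$ and $Y$ be connected manifolds without boundary. Then $\W_X$ and $\W_Y$ are order-isomorphic if and only if $X$ and $Y$ are homeomorphic.
\end{maintheorem}

No definability is assumed of the isomorphisms. A priori, the image of a very simple set could therefore be an arbitrary set, and we must extract geometry from its position in the order alone. The main step is Theorem~\ref{thm:germs}. It says that an isomorphism transfers the behaviour of a set along a path near one point, including whether that point belongs to the set. To single out the point in terms of the order, we attach to it a comb whose pieces have distinct Borel ranks. Main Theorem~\ref{main1} then follows with the help of the Brouwer degree. For Main Theorem~\ref{main2}, we use Theorem~\ref{thm:germs} to turn an isomorphism into a continuous map $Y\to X$, and show that this map is a covering with one sheet.

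We close with two remarks on the hypotheses of Main Theorem~\ref{main2}. Boundaries have to be excluded. Indeed, two spaces that are retracts of each other have isomorphic hierarchies, by the proof of \cite[Lemma 3.1]{CMS}, and this applies to any two compact contractible $n$-manifolds in $\RR^n$. On the other hand, we do not know whether the theorem holds for $\WB$, since our proof uses sets built by transfinite recursion.

\section{Preliminaries and classical facts}

We follow \cite{Kechris} for descriptive set theory. Composition of maps is written as juxtaposition.

\subsection{Colorings, threads and germs}

A \emph{domain} is a connected, locally connected Polish space with at least two points. Domains are path connected and locally path connected. Hence, if the ranges of paths $\gamma_n$ converge to a point $x$, there is a path starting at $x$ each initial segment of which runs through all but finitely many $\gamma_n$.

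A \emph{coloring} of a space is a function $\beta$ from it to $\{0,1\}$, identified with the set $\beta^{-1}(1)$. When working with $\WB$, all colorings are understood to be Borel. For colorings of possibly different spaces, $\beta\le\beta'$ means that $\beta=\beta'k$ for some continuous $k$, called a \emph{reduction}. A coloring is \emph{nontrivial} if it is not constant. A \emph{thread} is a coloring of a nondegenerate compact interval.

If a compact absolute retract $Z$ embeds in $X$, then every coloring of $Z$ is equivalent to a coloring of $X$, obtained by composing with a retraction. This is the retraction method of \cite[Section 2.2]{CMS}, credited there to Marcone and Selivanov. We apply it to intervals, cubes and dendrites. In particular, a thread has a degree in the hierarchy of every domain $X$. We call it an \emph{$X$-thread} when we regard it there. We do not distinguish notationally between a degree and a representative.

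Two colorings are \emph{compatible} if some nontrivial thread is below both. On a domain, the two trivial degrees are exactly the minimal ones, and every nontrivial coloring has a nontrivial thread below it. So isomorphisms preserve nontriviality and compatibility.

\begin{lemma}\label{lem:basic}
Let $D$ be a domain.
\begin{enumerate}
\item If $k\colon D\to\RR$ is continuous and $[s,t]\subseteq k(D)$, there is a path $\gamma$ in $D$ such that $k\gamma$ runs from $s$ to $t$ and has range $[s,t]$.
\item Finitely many threads below a coloring $\beta$ of $D$ are below a single thread below $\beta$.
\item Suppose that a coloring $\eta$ of an interval is compatible with $m$. If the interval is covered by finitely many relatively closed subintervals, then the restriction of $\eta$ to one of them is compatible with $m$. If the interval is compact, then it has a point on every neighborhood of which $\eta$ is compatible with $m$.
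\end{enumerate}
\end{lemma}

\begin{proof}
For (1) restrict a path, and for (2) concatenate paths. For (3), let $\eta h\le m$ be a nontrivial thread. Then $\eta$ is nonconstant on the intersection of the range of $h$ with one of the subintervals, and we apply (1) to $h$. The last assertion follows by bisection.
\end{proof}

A \emph{germ} is a thread $\delta$ on $[0,1]$ that is nontrivial on every initial segment $[0,t]$, $t>0$. Its \emph{color} is $\delta(0)$. A \emph{refinement} of $\delta$ is a germ $\delta h$, where $h\colon[0,1]\to[0,1]$ is continuous and $h(0)=0$.

The simplest germs are the two \emph{switches}: $\swc$, which has color $1$ exactly at $0$, and $\swo=1-\swc$. Their degrees consist of the nontrivial closed sets and of the nontrivial open sets, respectively, and are minimal among the nontrivial degrees. A coloring of a domain is closed if and only if there is no germ of color $0$ below it.

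\subsection{The difference hierarchy}

For a coloring $\beta$ of a metrizable space, let $\partial^0\beta$ be the whole space. Let $\partial^{\xi+1}\beta$ be the set of points of $\partial^\xi\beta$ at which the restriction of $\beta$ to $\partial^\xi\beta$ is not locally constant, and take intersections at limit stages. These sets are closed, and their formation commutes with restriction to open sets. We write $\partial=\partial^1$ and $D_\xi=D_\xi(\bS^0_1)$. Part (1) of the next lemma is a form of Hausdorff's method of residues.

\begin{lemma}\label{lem:der}
Let $1\le\xi<\omega_1$.
\begin{enumerate}
\item $\beta\in D_\xi$ if and only if $\partial^\xi\beta$ has no point of color $1$.
\item If $f$ is continuous, then $f(\partial^\xi(\beta f))\subseteq\partial^\xi\beta$. Equality holds if $f$ is a surjection between compact spaces.
\item If $\beta$ colors a domain and $x\in\partial^\xi\beta$, then there are arbitrarily small paths $\gamma$ with $\gamma(0)=x$ and $0\in\partial^\xi(\beta\gamma)$.
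\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the open sets $(U_\nu)_{\nu<\xi}$ witness $\beta\in D_\xi$, then by induction $\partial^{\nu+1}\beta$ misses $U_\nu$. Conversely, give $\nu<\xi$ the color $1$ if its parity differs from that of $\xi$, and $0$ otherwise. Let $U_\nu$ consist of the points outside $\partial^\nu\beta$ and of the points of $\partial^\nu\beta\setminus\partial^{\nu+1}\beta$ having the color of $\nu$. These open sets witness $\beta\in D_\xi$.

Parts (2) and (3) are proved by induction. A point $x$ lies in $\partial^{\nu+1}\beta$ exactly when it is a limit of points $x_n\in\partial^\nu\beta$ of the other color. For the equality in (2), take a convergent subsequence of preimages of the $x_n$ in $\partial^\nu(\beta f)$, and use compactness at limit stages. For (3), run through small paths given by the inductive hypothesis at the $x_n$, or at $x$ itself in the limit case.
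\end{proof}

Let $\lex$ be the coloring of $\RR^k$ that gives color $1$ to the nonzero vectors whose first nonzero coordinate is positive. Then $\partial^k\lex=\{0\}$. The nonzero vectors of either color form a convex set. Consequently:
\begin{equation}\label{eq:hom}
\text{two maps $p,q$ into $\RR^k\setminus\{0\}$ with $\lex p=\lex q$ are homotopic there.}
\end{equation}

\begin{lemma}\label{lem:lex}
If $k$ is finite and $\beta\in D_k$, then $\beta=\lex p$ for a bounded continuous map $p$ into $\RR^k$ with $p^{-1}(0)=\partial^k\beta$.
\end{lemma}

\begin{proof}
Use a metric bounded by $1$, with distance $1$ to the empty set. For $x\in\partial^{j-1}\beta$, let $p_j(x)=\pm\operatorname{dist}(x,\partial^j\beta)$, with sign $+$ exactly if $\beta(x)=1$. This function is continuous. Extend it by Tietze's theorem, and let $p=(p_1,\dots,p_k)$.
\end{proof}

\section{The toolbox}\label{sec:tools}

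In this section $X$ and $Y$ are domains, $X$ contains a square, and $\Phi$ is an isomorphism as in Main Theorem~\ref{main1}.

\subsection{Combs and markers}

The \emph{rank} of a Borel coloring is the least $\xi$ such that it is $\bS^0_\xi$. We use a theorem of Saint Raymond \cite{SR} (see \cite[24.20]{Kechris}): if $f$ is a continuous surjection between compact metrizable spaces, then a set is $\bS^0_\xi$ if and only if its preimage under $f$ is. For $3\le\xi<\omega_1$, there is a coloring of an interval that has rank $\xi$ on every nondegenerate subinterval. To get one, choose pairwise disjoint Cantor sets, one in each rational interval, and put a set of rank $\xi$ in each.

Let $Q$ be the set of dyadic rationals in $(0,1)$. Fix a set $T\subseteq(0,1)$ consisting of a sequence of irrationals decreasing to $0$. We build a dendrite in the plane, starting from the \emph{spine} $[0,1]$. Label each gap of the middle-third Cantor set by the value in $Q$ that the Cantor function takes on it. For $t\in T$, attach a vertical segment of length $t$ at the point where the Cantor function has value $t$. This segment, without its foot, is the \emph{tooth} labeled $t$. The gaps and the teeth are called \emph{cells}.

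A \emph{comb of color $i$} is a coloring $\tau$ of this dendrite such that the Cantor set has color $i$ and, for each cell $G$, all nondegenerate subintervals of $G$ have the same rank $\xi_G\ge3$. The ranks $\xi_G$ are required to be distinct. For $q\in Q\cup T$, let $m_q$ be the restriction of $\tau$ to the closure of the cell $G$ labeled $q$. Every nontrivial thread below $m_q$ has rank $\xi_G$, so the $m_q$ are pairwise incompatible. If a thread $\delta$ is compatible with $\tau$, then $\delta$ has rank $\xi_G$ on some rational interval, for some $G$. Thus, by avoiding countably many ranks, \emph{we can find a comb of either color that is incompatible with finitely many given threads}.

Fix an uncountable almost disjoint family $\mathcal S$ of infinite subsets of $T$. For $S\in\mathcal S$, let $\tau_S\le\tau$ be the germ obtained by running along the spine from $0$ to $1$, going up and down each tooth in $S$ on the way.

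Now let $\delta$ be a germ of color $i$, and let $\tau$ be a comb of color $i$ incompatible with it. Attach to the point $0$ of the spine a segment of constant color $i$, and attach $\delta$ by its initial point to the other end of this segment. Call the resulting coloring $e$. It colors a planar dendrite, so it has a degree on $X$. If $g$ is a refinement of $\tau_S$, let $e_g$ be the thread made of $g$ reversed, the segment, and $\delta$. Write $e_S$ for $e_{\tau_S}$. Then $e_g\le e_S\le e$.

Put $m_0=\delta$, and regard the copy of $(0,1]$ carrying $\delta$ as a cell labeled $0$. The set of \emph{markers} of $d\le e$ is
\[
M(d)=\{q\in\{0\}\cup Q\cup T\mid d\text{ is compatible with }m_q\}.
\]
If $d=ek$ is a nontrivial coloring of a domain, then $M(d)$ is the set of labels of the cells met by the range of $k$. Indeed, for each such cell, a suitable path gives a nontrivial thread below $d$ within the closure of that cell. Conversely, every nontrivial thread below $d$ meets one of these cells, and the $m_q$ are pairwise incompatible.

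We obtain the following properties of nontrivial $d\le e$.
\begin{enumerate}
\item[(M1)] $M(d)$ is a singleton or is infinite.
\item[(M2)] If $d\le\tau_S$, then $M(d)$ is convex in $Q\cup S$. If $M(d)\subseteq Q$, then $M(d)$ is convex in $Q$, and for $q<q'$ in $M(d)$ there is $d'\le d$ with $M(d')=[q,q']\cap Q$.
\item[(M3)] Let $d\le e_g$. If $0\notin M(d)$, then $d\le g$. If $M(d)=\{0\}$, then $d\le\delta$. In the remaining case, $d$ is above a refinement of $g$ and above a refinement of $\delta$.
\item[(M4)] If $d$ is a thread, there are finitely many threads $d_j\le d$ without marker $0$ such that every nontrivial degree below $d$ without marker $0$ is below some $d_j$.
\end{enumerate}
The first three are read off from the range of $k$, using Lemma~\ref{lem:basic}(1). For (M4), consider the closed set of times at which the path $k$ is outside the cell $0$. By uniform continuity, only finitely many of its components contain a time at which $k$ is in the comb. Restrict $d$ to the nondegenerate ones among them.

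For $d\le\Phi(e)$, define $M(d)$ in the same way from the degrees $\Phi(m_q)$. Then $\Phi$ preserves $M$, so (M1) and (M2) transfer to $Y$. Note that we do not know that $\Phi$ maps threads to threads. When a coloring $\eta$ of an interval is understood, we write $M(J)$ for $M(\eta|J)$.

\begin{lemma}\label{lem:onto}
Let $\eta\le\Phi(e)$ color an interval, and let $k$ map a domain continuously onto a subinterval $J$. Then $M(\eta k)=M(J)$.
\end{lemma}

\begin{proof}
Clearly $M(\eta k)\subseteq M(J)$. Let $q\in M(J)$, and take a path $h_1$ in $J$ with $\eta h_1\le\Phi(m_q)$ nontrivial. By Lemma~\ref{lem:basic}(1), some path $k\gamma$ has the same range as $h_1$. Then $\eta k\gamma$ is nontrivial, so it has a marker $q'$. Take a path $h_2$ factoring through $k\gamma$ with $\eta h_2\le\Phi(m_{q'})$ nontrivial. Now follow $h_1$, go back along $h_1$ to the starting point of $h_2$, and follow $h_2$. By Lemma~\ref{lem:basic}(3), the resulting thread has marker set $\{q,q'\}$. By (M1), $q=q'\in M(\eta k)$.
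\end{proof}

We say that $d$ has \emph{type} $S\in\mathcal S$ if $M(d)\subseteq Q\cup S$ and $M(d)\cap S$ is infinite. Every refinement of $\tau_S$ has type $S$. Markers in $T$ will also be called teeth.

\begin{lemma}\label{lem:types}
Let $\eta\le\Phi(e)$ color an interval. Only countably many $S\in\mathcal S$ are types of subintervals. If $\eta$ is a thread, each of them is the type of a compact subinterval.
\end{lemma}

\begin{proof}
We may assume that the interval is bounded. Let $J$ have type $S$. By bisection there is $s\in\overline J$ such that on one side of $s$, say the right, every set $J\cap[s,s']$ with $s'>s$ has infinitely many teeth. Fix $s'$ with $(s,s']\subseteq J$. A switch has only one marker, so $\eta$ is nonconstant on every $(s,s'']$. By Lemma~\ref{lem:basic}(1), adding the point $s$ to such an interval therefore adds no marker. So $(s,s'']$ has type $S$ whenever $s<s''\le s'$, and so does $[s,s'']$ if $\eta$ is defined at $s$.

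Since $\mathcal S$ is almost disjoint, the intervals $[s,s')$ obtained for different $S$ do not contain each other's left endpoints. Hence they are pairwise disjoint, and there are countably many of them.
\end{proof}

\begin{corollary}\label{cor:one}
$Y$ is not a one-dimensional manifold.
\end{corollary}

\begin{proof}
Form $e$ with $\delta$ a switch. If $Y$ is an interval, the range of a reduction of $\Phi(\tau_S)$ to $\Phi(e)$ has type $S$ by Lemma~\ref{lem:onto}. This holds for all $S\in\mathcal S$, against Lemma~\ref{lem:types}. If $Y$ is a circle, lift the colorings and reductions to $\RR$, which does not change marker sets.
\end{proof}

\subsection{Crossing a thread}

Property (M4) concerns $X$-threads, while on the other side we can only construct $Y$-threads. The next lemma connects the two. Call a degree or an interval \emph{wide} if its marker set is an infinite subset of $Q$.

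\begin{lemma}\label{lem:cross}
Let $\eta\le\Phi(e)$ be a $Y$-thread, and let $J_0,J_1$ be wide compact subintervals with disjoint marker sets. Then there are an $X$-thread $p$ and a reduction of $\Phi(p)$ to $\eta$ whose range meets both $J_0$ and $J_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(2) and (M1), every wide degree has a wide thread below it. For $l=0,1$, choose a wide $X$-thread $p_l\le\Phi^{-1}(\eta|J_l)$ and a wide $Y$-thread $r_l\le\Phi(p_l)$. We will insert pauses into $\eta$ that force every reduction of $r_l$ to meet $J_l$.

Say that a thread has \emph{value} $z\in\RR$ at $s$ if there are compact intervals with endpoint $s$, all on the same side of $s$, whose marker sets are nonempty and lie in arbitrarily small neighborhoods of $z$. Intervals on one side of $s$ are nested, so there are at most two values at $s$. Let $E$ be the countable set of values of $r_0$ and $r_1$ at rational points.

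\smallskip
\emph{Claim. Every wide compact interval $J$ of $\eta$ has a wide compact subinterval in its interior, and $\eta|J$ has a value outside $E$ at some interior point.}

By (M2) and Lemmas~\ref{lem:basic}(2) and~\ref{lem:onto}, for $q<q'$ in $M(J)$ some compact subinterval has marker set $[q,q']\cap Q$. Take three such subintervals with disjoint marker sets. None contains another, so one of them, $N_0$, lies in the interior of $J$. Choose an irrational $z\notin E$ between two of its markers. Then choose wide compact intervals $N_0\supseteq N_1\supseteq\cdots$ whose marker sets have elements on both sides of $z$ and converge to $z$. Let $t\in\bigcap_jN_j$. The part of $N_j$ on one fixed side of $t$ is nontrivial for infinitely many $j$. So $z$ is a value at $t$, which proves the claim.

\smallskip
For each wide interval with rational endpoints that misses $J_0\cup J_1$, choose a point as in the claim. Let $P$ be the countable set of chosen points. Let $\kappa$ be a nondecreasing continuous surjection from a compact interval onto the interval of $\eta$, whose nondegenerate fibers are exactly those over $P$. Then $\eta|J_l\le\eta\kappa$, so $p_l\le\Phi^{-1}(\eta\kappa)$. Take an $X$-thread $p$ with
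\[
p_0,p_1\le p\le\Phi^{-1}(\eta\kappa),
\]
and a reduction $k$ of $\Phi(p)$ to $\eta\kappa$. Since $r_l\le\Phi(p)$, we can write $r_l=\eta\kappa h_l$, with the range of $h_l$ inside that of $k$. It suffices to show that the range $J$ of $\kappa h_l$ meets $J_l$.

Suppose not. The set $M(J)=M(r_l)$ is disjoint from $M(J_{1-l})$. By Lemma~\ref{lem:basic}(3), $J$ has a wide compact subinterval whose interior misses $J_0\cup J_1$. By the claim, that interior contains a wide interval with rational endpoints. Hence there is $t\in P\cap\Int J$ at which $\eta|J$ has a value $z\notin E$. Say that this is witnessed by intervals $[t,t_j]$, with $t_j\le t_0$.

Let $\kappa^{-1}(t)=[t^-,t^+]$. On some interval, traversed in one of the two directions, $h_l$ runs from $t^-$ to a point of $\kappa^{-1}(t_0)$ without going below $t^-$. Since $t^-<t^+$, this interval contains a rational $s$ with $\kappa h_l(s)=t$. The interval from $s$ to the next point where $\kappa h_l$ equals $t_j$ is mapped onto $[t,t_j]$. By Lemma~\ref{lem:onto}, $r_l$ has value $z$ at $s$. Thus $z\in E$, a contradiction.
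\end{proof}

\subsection{Junctions}

In $e_S$, a constant segment keeps $\delta$ away from the comb. We show that this feature survives under $\Phi$ for most $S$. Call $S\in\mathcal S$ \emph{bad} (for $\tau$ and $\delta$) if some thread below $\Phi(e_S)$ has a point each neighborhood of which has both the marker $0$ and a nonzero marker.

\begin{proposition}\label{prop:bad}
Only countably many $S\in\mathcal S$ are bad.
\end{proposition}

\begin{proof}
Let $\beta=\Phi(e)$, and suppose that $S$ is bad. Map the point witnessing this into $Y$ by a reduction to $\beta$. By (M3) and Lemmas~\ref{lem:onto} and~\ref{lem:types}, every neighborhood of its image contains a path $\gamma$ such that $\beta\gamma$ has the marker $0$ and has a compact subinterval of type $S$. Call such a path an $S$-path. If uncountably many $S$ are bad, then by the Lindel\"of property there is $y\in Y$ each neighborhood of which contains $S$-paths for uncountably many $S$.

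Fix a path $u_0$ ending at $y$ and a path $u_1$ starting at $y$, such that $\beta u_0$ and $\beta u_1$ have wide compact subintervals with disjoint marker sets. Recursively choose $S_n\in\mathcal S$ and loops $\lambda_n$ at $y$, of diameter less than $2^{-n}$, so that $\lambda_n$ runs through an $S_n$-path. By Lemma~\ref{lem:types}, we can require that no subinterval of $u_1$, or of the concatenation of $u_0,\lambda_0,\dots,\lambda_{n-1}$, has type $S_n$. Let $\gamma\colon[-1,2]\to Y$ follow $u_0$ on $[-1,0]$, the loops in order on $[0,1)$, and $u_1$ on $[1,2]$. Put $\eta=\beta\gamma$.

By Lemma~\ref{lem:cross}, there are an $X$-thread $p\le e$ and a reduction of $\Phi(p)$ to $\eta$ whose range contains $[0,1]$. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:onto}, for each $n$ there is $d_n\le\Phi(p)$ of type $S_n$. By (M4) for $p$, infinitely many $d_n$ are below a single $d\le\Phi(p)$ with $0\notin M(d)$.

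The range of a reduction of $d$ to $\eta$ does not have the marker $0$, so it contains none of the loops entirely. Hence it lies in $[1,2]$, or in $[-1,t]$ for some $t<1$. But it has subintervals of type $S_n$ for infinitely many $n$, contrary to the choice of the $S_n$.
\end{proof}

We will establish, for each germ $\delta$, one of the following alternatives.
\begin{enumerate}
\item[(A)] There is a germ $\delta'\le\Phi(\delta)$ such that every initial segment of $\delta'$ is above $\Phi(\delta h)$ for some refinement $\delta h$ of $\delta$.
\item[(B)] For some refinement $\delta h$ of $\delta$, the degree $\Phi(\delta h)$ is that of a switch.
\end{enumerate}
Call a germ below $\tau$, or below $\Phi(\tau)$, \emph{basic} if each of its initial segments has infinitely many teeth. The basic germs below $\tau_S$ are exactly the refinements of $\tau_S$. In particular, they have the color of the comb.

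\begin{lemma}\label{lem:junction}
Suppose that $S$ is not bad and that $g$ is a refinement of $\tau_S$. Then either \textup{(B)} holds, or \textup{(A)} holds with $\delta'$ of the same color as some basic germ below $\Phi(g)$.
\end{lemma}

\begin{proof}
Take a thread $\eta\le\Phi(e_g)$ with the marker $0$ and a nonzero marker. Let $F_0$ be the set of points all of whose neighborhoods have the marker $0$. Let $F_+$ be the set of points all of whose neighborhoods have a nonzero marker. These sets are closed and nonempty, and their union is $\partial\eta$. They are disjoint because $S$ is not bad. Choose $a\in F_0$ and $b\in F_+$ at minimal distance, say $a<b$. Then $\eta$ has a constant color $j$ on $(a,b)$. In what follows, $\varepsilon>0$ is small and intervals are intersected with the interval of $\eta$.

First, $\eta(b)=j$. Otherwise $\eta|[b-\varepsilon,b]$ is a switch, so it has exactly one marker, which is nonzero. Then $[a-\varepsilon,b]$ has exactly two markers, against (M1). It follows that $g'=\eta|[b,b+\varepsilon]$ is a germ of color $j$. It does not have the marker $0$, so $g'\le\Phi(g)$ by (M3). Again by (M3), each $[a-\varepsilon,b+t]$ with $t>0$ has infinitely many teeth. As $[a-\varepsilon,b]$ has none, $g'$ is basic.

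Next, suppose that $0\le t\le\varepsilon$ and that $[a-t,b]$ is nontrivial. Its only marker is $0$. By (M3), some refinement $\delta h$ satisfies $\Phi(\delta h)\le\eta|[a-t,b+\varepsilon]$. The range of a reduction witnessing this has marker set $\{0\}$. So it meets $[a-t,a]$ and does not extend beyond $b$. Therefore
\[
\Phi(\delta h)\le\eta|[a-t,b].
\]

If $\eta(a)\ne j$, take $t=0$. Then $\eta|[a,b]$ is a switch, and (B) holds. If $\eta(a)=j$, let $\delta'$ be $\eta|[a-\varepsilon,a]$ reversed. This is a germ of color $j$, and $\delta'\le\Phi(\delta)$ by (M3). Since $\eta|[a-t,b]\le\eta|[a-t,a]$ for $t>0$, it witnesses (A).
\end{proof}

\subsection{Transfer of germs}

From now on, $Y$ also contains a square. By Proposition~\ref{prop:bad} and Lemma~\ref{lem:junction}, every germ satisfies (A) or (B), and the same is true for $\Phi^{-1}$. It remains to control the color of $\delta'$.

Fix a comb. Refinements of basic germs are basic; on $Y$ this is Lemma~\ref{lem:onto}. A switch has at most one marker. Hence, both for $\Phi$ and for $\Phi^{-1}$:
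\begin{equation}\label{eq:basic}
\text{if $\delta$ is basic, then (B) fails and every $\delta'$ as in (A) is basic.}
\end{equation}

\begin{lemma}\label{lem:mono}
For every comb $\tau$ and every $S\in\mathcal S$, there is a refinement $g$ of $\tau_S$ such that all basic germs below $\Phi(g)$ have the same color.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} there is a basic germ $\theta\le\Phi(\tau_S)$. Let $K\ni0$ be the closed set of points all of whose neighborhoods have infinitely many teeth.

Each $b\in K$ has, for every $\varepsilon>0$, a neighborhood whose markers lie in $(0,\varepsilon)$. To see this, take a path $h$ starting at $b$ whose initial segments all cover neighborhoods of $b$. Apply (A) for $\Phi^{-1}$ to the basic germ $\theta h$. We get a refinement of $\tau_S$, and a short initial segment of it has all its markers in $(0,\varepsilon)$. The same is then true of some refinement of $\theta h$, and Lemma~\ref{lem:onto} gives the neighborhood.

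Take $q\in M(\theta)$ and a point $t$ all of whose neighborhoods have the marker $q$. Then $t\notin K$. Choose a neighborhood $[b,t']$ of $t$ in $[0,1]$ with $[b,t']\cap K=\{b\}$. If $N$ is an interval neighborhood of $b$, then by (M2) the interval $N\cup[b,t']$ has all markers in $S\cap(0,q]$. Shrinking $N$, we see that $[b,t']$ itself has them all. So $\theta|[b,t']$ is a basic germ. Every basic germ below it starts at $b$, and thus has color $\theta(b)$. By \eqref{eq:basic}, there is a basic germ $g\le\Phi^{-1}(\theta|[b,t'])$, and this $g$ is as required.
\end{proof}

\begin{theorem}\label{thm:germs}
Let $X$ and $Y$ be domains containing squares. After composing $\Phi$ with complementation if necessary, every germ $\delta$ satisfies \textup{(B)}, or satisfies \textup{(A)} with $\delta'$ of the same color as $\delta$. The same then holds for $\Phi^{-1}$.
\end{theorem}

\begin{proof}
For $i=0,1$, fix a comb of color $i$ and a germ $g_i$ given by Lemma~\ref{lem:mono}. Let $\pi(i)$ be the color of the basic germs below $\Phi(g_i)$.

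Let $\delta$ be a germ of color $i$. Choose a new comb $\tau$ of color $i$ that is incompatible with $\delta$ and $g_i$. By Proposition~\ref{prop:bad}, some $S$ is bad for neither of these two germs. Lemma~\ref{lem:mono} gives a refinement $g$ of $\tau_S$ and a color $j$. Apply Lemma~\ref{lem:junction} with this $g$ to both germs. For $g_i$, we get $j=\pi(i)$ from \eqref{eq:basic}, used for the comb of $g_i$. Hence $\delta$ satisfies (B), or (A) with $\delta'$ of color $\pi(i)$.

In the same way we get a function $\pi'$ for $\Phi^{-1}$. Apply it to a basic germ below $\Phi(g_i)$. The result is a basic germ below $g_i$ of color $\pi'(\pi(i))$, so $\pi'(\pi(i))=i$. Thus $\pi$ and $\pi'$ are both the identity or both the transposition. In the second case, compose $\Phi$ with complementation.
\end{proof}

\section{Proof of Main Theorem \ref{main1}}

\subsection{Preservation of the difference hierarchy}

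Let $X$, $Y$ and $\Phi$ be as in the conclusion of Theorem~\ref{thm:germs}.

\begin{proposition}\label{prop:switch}
$\Phi(\swc)=\swc$ and $\Phi(\swo)=\swo$.
\end{proposition}

\begin{proof}
By symmetry we only consider $\swc$. The degree $\Phi^{-1}(\swc)$ is minimal among the nontrivial ones, so it is the degree of a thread $\mu$ on $[0,1]$. It suffices to show that $\swc\le\mu$. Suppose not. Then the closure of any interval of color $0$ in $\mu$ has color $0$.

Color the rectangle $[0,1]\times[-4,4]$ by
\[
\beta(0,y)=1,\qquad \beta(x,y)=\mu\bigl(|\sin(y+2\sin(1/x))|\bigr)\quad\text{for }x>0.
\]
For a suitable $y_0\in[0,\pi/2]$, the curve $y=y_0-2\sin(1/x)$ is a connected set of color $0$ whose closure meets the edge $x=0$. Hence $\beta\not\le\mu$.

A path in $\{x>0\}$ that converges to the edge takes both colors arbitrarily close to it. So a path along which $\beta$ is a switch starts off the edge. The same is true of a path along which $\beta$ is a germ of color $0$. Therefore every switch below $\beta$ is below $\mu$, and every germ of color $0$ below $\beta$ has an initial segment below $\mu$.

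Since $\Phi(\beta)\not\le\swc$, there is a germ $\delta\le\Phi(\beta)$ of color $0$. Apply Theorem~\ref{thm:germs} to $\delta$ and $\Phi^{-1}$. In either alternative, some refinement satisfies $\Phi^{-1}(\delta h)\le\mu$. Then $\delta h$ is a germ of color $0$ below $\swc$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:diff}
For $1\le\xi<\omega_1$, we have $\beta\in D_\xi$ if and only if $\Phi(\beta)\in D_\xi$.
\end{theorem}

\begin{proof}
Let $P^i_\xi$ be the property of $\beta$ that $\partial^\xi\beta$ has a point of color $i$. It is upward closed by Lemma~\ref{lem:der}(2). By Lemma~\ref{lem:der}(1), it is enough to show that $\Phi$ and $\Phi^{-1}$ preserve each $P^i_\xi$. For $\xi=1$, this is Proposition~\ref{prop:switch}.

Let $\xi\ge2$, argue by induction, and suppose that $\beta$ has $P^i_\xi$. By Lemma~\ref{lem:der}(3), there is a germ $\delta\le\beta$ of color $i$ with $0\in\partial^\xi\delta$. Every refinement satisfies $\partial^\xi(\delta h)\ne\emptyset$, by Lemma~\ref{lem:der}(2). So $\delta h$, and hence $\Phi(\delta h)$, has both $P^0_\nu$ and $P^1_\nu$ for all $1\le\nu<\xi$. This excludes (B). Thus (A) gives a germ $\delta'\le\Phi(\beta)$ of color $i$ whose initial segments all have these properties. It follows that $0\in\partial^{\nu+1}\delta'$ for all $\nu<\xi$, that is, $0\in\partial^\xi\delta'$. So $\Phi(\beta)$ has $P^i_\xi$.
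\end{proof}

\subsection{Complete sets and dimension}

For $Y=\RR$, the negative part of the next theorem is due to Ikegami, Schlicht and Tanaka \cite[Theorem 4.1]{IST}.

\begin{theorem}\label{thm:bounded}
Let $k,m\ge1$. A domain containing a $k$-cube has a $D_k$-complete set. If $Y$ is a connected $m$-manifold, with or without boundary, then no subset of $Y$ is above all $D_{m+1}$ subsets of $Y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lex}, the restriction of $\lex$ to $[-1,1]^k$ gives a $D_k$-complete set.

For the second assertion, let $B$ be the closed $m$-ball and let $K\subseteq\Int B$ be countable and compact. Choose a sequence of pairwise disjoint closed balls in $\Int B\setminus K$, with diameters tending to $0$, that accumulates exactly at the points of $K$. Let $p\colon B\setminus K\to\RR^m$ be continuous, equal to $(1,0,\dots,0)$ outside these balls, and with exactly two zeros in each ball, of indices $+1$ and $-1$. Let $V^+$ and $V^-$ be the corresponding sets of zeros, and put $\Sigma=K\cup V^+\cup V^-$. Define
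\[
\beta_K=\lex p\ \text{ on }B\setminus\Sigma,\qquad \beta_K=1\ \text{ on }V^+,\qquad\beta_K=0\ \text{ on }K\cup V^-.
\]
By Lemma~\ref{lem:der}(2), $\partial^m\beta_K\subseteq\Sigma$. A zero of $p$ outside $\partial^m\beta_K$ would have index $0$, by Lemma~\ref{lem:lex} and \eqref{eq:hom}. So $\partial^m\beta_K=\Sigma$. Hence $\partial^{m+1}\beta_K\subseteq K$, and $\beta_K\in D_{m+1}$.

By attaching a collar, regard $Y$ as a subset of an $m$-manifold $Y^+$ without boundary. Suppose that $\beta$ colors $Y$ and that $\beta_K=\beta f$ for a continuous $f\colon B\to Y$. By Lemma~\ref{lem:der}(2),
\begin{equation}\label{eq:image}
\partial^m(\beta|f(B))=f(\Sigma).
\end{equation}

\emph{Claim. Every $y\in f(K)$ is interior to $f(B)$ and has only finitely many preimages in $K$.}

Since $y$ has color $0$, it is not in $f(\partial B)$. So the degree $D$ of $f$ over $y$ is defined, once we orient $Y^+$ near $y$. Let $x_1,\dots,x_r\in K$ be distinct preimages of $y$, with $r\ge1$. Each of them is a component of the compact union of $K$ and the small balls. So they have open neighborhoods $U_1,\dots,U_r$, with disjoint closures in $\Int B$, whose boundaries miss that union. Put $U_0=\Int B\setminus\bigcup_{i\ge1}\overline{U_i}$. The boundaries of $U_0,\dots,U_r$ have color $1$, so their images miss a small open coordinate ball $O$ about $y$. Let $D_i$ be the degree of $f|U_i$ over $O$. Then $D=D_0+\dots+D_r$.

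Let $y'\in O\cap f(V^+)$. It has color $1$, so it is isolated in $f(\Sigma)$, and its preimages in $\Sigma$ form a finite subset of $V^+$. Let $N_i(y')$ be the number of them in $U_i$. Take a closed ball $W\subseteq O$ about $y'$ with $W\cap f(\Sigma)=\{y'\}$. By \eqref{eq:image} and Lemma~\ref{lem:lex}, on $f(B)\cap\partial W$ we have $\beta=\lex q$ for a map $q$ into $\RR^m\setminus\{0\}$. As $\dim\partial W=m-1$, this map extends without zeros over $\partial W$ \cite[Theorem VI.4]{HW}. Extend it further to $W\to\RR^m$, and let $\iota(y')$ be its degree over $0$.

The boundary of $G_i=U_i\cap f^{-1}(\Int W)$ is mapped into $\partial W$. On it, $p$ and $qf$ have no zeros and $\lex p=\lex qf$. By \eqref{eq:hom} and the product formula for the degree,
\[
N_i(y')=\deg(p,G_i,0)=\deg(qf,G_i,0)=D_i\cdot\iota(y')\qquad(0\le i\le r).
\]
For $i\ge1$, the point $x_i$ is a limit of points of $V^+$, so $N_i(y')>0$ for some $y'$. Hence $D_i\neq0$. Now fix one $y'$ with $\iota(y')\ne0$. Since all $N_i(y')$ are nonnegative, no two $D_i$ have opposite signs. Therefore $|D|\ge r$. This bounds $r$. It also shows that $D\ne0$, so $O\subseteq f(B)$. The claim is proved.

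\smallskip
By the claim and \eqref{eq:image}, $f(K)$ is contained in the closed set $\partial^m\beta$, and this set is countable near each point of $f(K)$. So $f(K)$ misses its perfect kernel. A finite-to-one continuous map sends each Cantor--Bendixson derivative into the corresponding derivative of the target. Hence the Cantor--Bendixson rank of $K$ is at most that of $\partial^m\beta$, which is a countable ordinal. Choosing $K$ of larger rank, we get $\beta_K\not\le\beta$.
\end{proof}

\begin{corollary}\label{cor:dim}
In the setting of Main Theorem~\ref{main1}, if $Y$ is an $m$-manifold, then $X$ contains no $(m+1)$-cube. In particular, if both spaces are manifolds, they have the same dimension.
\end{corollary}

\begin{proof}
Suppose that $X$ contains an $(m+1)$-cube. By Corollary~\ref{cor:one}, $m\ge2$, so Theorem~\ref{thm:diff} applies. The image of a $D_{m+1}$-complete subset of $X$ is then $D_{m+1}$-complete in $Y$, up to complementation. This contradicts Theorem~\ref{thm:bounded}.
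\end{proof}

\section{Proof of Main Theorem \ref{main2}}\label{sec:two}

In this section we assume $\mathsf{AC}$ and allow arbitrary colorings.

\subsection{From isomorphisms to continuous maps}

A coloring $\chi$ of a separable metrizable space $Z$ is \emph{free} if any two paths $\gamma,\gamma'\colon[0,1]\to Z$ with $\chi\gamma=\chi\gamma'$ are equal or both constant. Free colorings come from a standard diagonalization, of the kind used in \cite{DM}.

\begin{lemma}\label{lem:free}
Every separable metrizable space has a free coloring.
\end{lemma}

\begin{proof}
Enumerate, in order type at most $2^{\aleph_0}$, the pairs of distinct paths $\gamma,\gamma'$ that are not both constant. On any component of the open set $\{\gamma\ne\gamma'\}$, one of the two paths is nonconstant. Otherwise that component would be closed, and so equal to $[0,1]$. Hence at each stage there is $t$ such that $\gamma(t)\ne\gamma'(t)$ and one of these points is still uncolored. Arrange that they get different colors. At the end, color the remaining points arbitrarily.
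\end{proof}

More generally, let $\chi$ be any coloring of $Z$, and let $f$ be a nonconstant continuous map from a domain into $Z$. The pair $(\chi,f)$ is \emph{faithful} if, for all paths $\gamma,\gamma'$ with $\chi f\gamma=\chi f\gamma'$, the paths $f\gamma$ and $f\gamma'$ are equal or both constant. In that case $\chi f\gamma$ is nontrivial whenever $f\gamma$ is nonconstant. By testing along paths, we also get for maps $k,k'$ defined on a domain:
\begin{equation}\label{eq:cancel}
\text{if $\chi fk=\chi fk'$ is nontrivial, then $fk=fk'$.}
\end{equation}

\begin{proposition}\label{prop:rep}
Let $\Phi\colon\W_X\to\W_Y$ be as in the conclusion of Theorem~\ref{thm:germs}, and let $(\chi,f)$ be faithful, with $f\colon X\to Z$. Then $\Phi(\chi f)=\chi g$ for some continuous $g\colon Y\to Z$.
\end{proposition}

\begin{proof}
For nontrivial $d=\chi fk$, let $\rho(d)$ be the range of $fk$. It is connected and has more than one point. By \eqref{eq:cancel}, $\rho$ is well defined and monotone on degrees. By restricting a path we see:
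\begin{equation}\label{eq:small}
\text{if an open set $O$ meets $\rho(d)$, then $\rho(d')\subseteq O$ for some nontrivial $d'\le d$.}
\end{equation}
Let $\beta=\Phi(\chi f)$, and transfer $\rho$ by $\Phi$ to the nontrivial degrees below $\beta$. By \eqref{eq:small}, there are no minimal nontrivial degrees below $\chi f$ or $\beta$. In particular, there are no switches below them.

Fix a metrizable compactification $\overline Z$. Call $z\in\overline Z$ a \emph{position} of $y\in Y$ if there are paths $u_n$ with ranges converging to $y$ such that the $\beta u_n$ are nontrivial and the sets $\rho(\beta u_n)$ converge to $z$. This is a closed relation. By \eqref{eq:small} and compactness, every $y\in\partial\beta$ has a position.

Let $z,z'$ be positions of $y$, witnessed by $(u_n)$ and $(u_n')$. Take a path starting at $y$ whose initial segments run through almost all $u_n$ and $u_n'$. It gives a germ $\delta\le\beta$ of color $\beta(y)$. Each refinement $\delta h$ is compatible with almost all $\beta u_n$ and $\beta u_n'$, so $z$ and $z'$ lie in the closure of $\rho(\delta h)$. Apply Theorem~\ref{thm:germs} to $\delta$ and $\Phi^{-1}$. Alternative (B) is excluded. So there is a germ $\chi f\gamma$ of color $\beta(y)$ such that each compact set $f\gamma([0,t])$, $t>0$, contains $z$ and $z'$. Therefore
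\[
z=z'=f\gamma(0)\in Z\qquad\text{and}\qquad\chi(z)=\beta(y).
\]
Thus positions define a map $g\colon\partial\beta\to Z$ with $\chi g=\beta$. It is continuous because its graph is closed in $Y\times\overline Z$.

Let $U$ be a component of $Y\setminus\partial\beta$. We claim that $g$ is constant on the boundary of $U$. The boundary points accessible by a path from $U$ are dense in the boundary, so let $y,y'$ be two such points. Join them by a path $v$ that otherwise lies in $U$. There is no switch below $\beta$, so $\beta v$ is constant. Extend $v$ by small paths $u$ at $y$ and $u'$ at $y'$ on which $\beta$ is nontrivial, and let $d$ be the resulting thread. By \eqref{eq:small}, compactness and the uniqueness of positions, $\rho(\beta u)$ and $\rho(\beta u')$ lie in prescribed neighborhoods of $g(y)$ and $g(y')$, once $u$ and $u'$ are small enough. The connected set $\rho(d)$ contains both. By \eqref{eq:small} and Lemma~\ref{lem:basic}(3), it is contained in the union of their closures. Hence $g(y)=g(y')$.

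Extend $g$ to each $U$ by this constant value. Accessible boundary points have the color of $U$, so $\chi g=\beta$ everywhere. If $V$ is a connected open neighborhood of a point of $\partial\beta$, then every $U$ meeting $V$ has a boundary point in $V$. So $g(V)=g(V\cap\partial\beta)$, and $g$ is continuous.
\end{proof}

Call a continuous map $\varphi\colon Y\to X$ \emph{universal} if every continuous map $Y\to X$ has the form $\varphi h$, with $h\colon Y\to Y$ continuous.

\begin{corollary}\label{cor:univ}
Let $\Phi$ be as above, and let $\chi$ be a free coloring of $X$. Then $\Phi(\chi)=\chi\varphi$ for a universal map $\varphi\colon Y\to X$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:rep} gives $\varphi$. Let $g\colon Y\to X$ be nonconstant. By the same proposition for $\Phi^{-1}$, we have $\Phi^{-1}(\chi g)\le\chi$. So $\chi g=\chi\varphi h$ for some $h$, and $g=\varphi h$ by freeness. In particular $\varphi$ is onto, so constant maps also factor through it.
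\end{proof}

\subsection{Universal maps between manifolds}

\begin{proposition}\label{prop:cover}
Let $X$ and $Y$ be connected $n$-manifolds without boundary, with $n\ge2$. Every universal map $\varphi\colon Y\to X$ is a covering map.
\end{proposition}

\begin{proof}
Let $E\subseteq Y$ be the open set of points near which $\varphi$ is injective. By invariance of domain, $\varphi|E$ is a local homeomorphism, and every continuous section of $\varphi$ over an open set has open range contained in $E$. Two lifts of a map on a connected space coincide if they agree at one point and one of them takes values in $E$.

Work in a chart $\RR^n\subseteq X$. The set $E\cap\varphi^{-1}(0)$ is discrete, hence countable. For each of its points, consider the supremum of the radii of the balls about $0$ that carry a section through it. Let $B$ be a closed ball about $0$ whose radius is none of these suprema. Then every section over $B$ extends to a larger ball, so it takes values in $E$. There are countably many sections $s_1,s_2,\dots$ over $B$. If $Y$ is compact, there are finitely many: the sets $s_i(\Int B)$ are distinct components of the open set $\varphi^{-1}(\Int B)$, and all of them meet the compact set $\varphi^{-1}(0)$. Fix $x_0\in\partial B$.

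Suppose that $\varphi$ is not a covering map. For each $i$ we find a pointed space $T_i$ and a map $F_i\colon T_i\to X$ that sends the base point to $x_0$ and has no lift sending it to $s_i(x_0)$. The space $T_i$ is an interval based at one end, possibly with an $n$-ball attached at the other end by a boundary point.

If $E=Y$, then $\varphi$ is a local homeomorphism without the path lifting property. Since $Y$ is path connected, some path starting at $x_0$ has no lift starting at $s_i(x_0)$. Let $F_i$ be this path.

If $E\ne Y$, take a path $\gamma$ starting at $s_i(x_0)$ with $\gamma([0,1))\subseteq E$ and $\gamma(1)\notin E$. Then $\varphi\gamma$ is nonconstant. Let $B'$ be a closed coordinate ball about $\varphi\gamma(1)$ that does not contain its range, and let $t_0$ be the last time at which $\varphi\gamma$ is on $\partial B'$. Form $T_i$ by gluing $[0,t_0]$ to $B'$, identifying $t_0$ with $\varphi\gamma(t_0)$. Let $F_i$ be $\varphi\gamma$ on the interval and the inclusion on $B'$. A lift starting at $s_i(x_0)$ would equal $\gamma$ on $[0,t_0]$. On $B'$ it would be a section $s$ with $s\varphi\gamma=\gamma$ on $[t_0,1)$. Then $\gamma(1)\in s(\Int B')\subseteq E$, which is false.

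Finally, let $T_0$ be an interval with $B$ attached at $x_0$. Let $F_0$ be constant on the interval and the inclusion on $B$.

Choose a discrete family of closed coordinate balls $O_i\subseteq Y$, one for each $T_i$. This is possible because infinitely many are needed only if $Y$ is not compact. Embed $T_i$ in $O_i$ so that it meets $\partial O_i$ exactly in its base point. As $T_i$ is an absolute retract, there is a retraction $r_i\colon O_i\to T_i$ sending $\partial O_i$ to the base point. Define $F\colon Y\to X$ to be $F_ir_i$ on $O_i$ and $x_0$ elsewhere, and write $F=\varphi h$.

On the ball $B\subseteq T_0$, the map $h$ is one of the sections, say $s_i$. The union of $Y\setminus\bigcup_j\Int O_j$ and the interval of $T_0$ is connected, since $n\ge2$. It is mapped by $h$ into $\varphi^{-1}(x_0)$, where $s_i(x_0)$ is isolated. So $h$ has the constant value $s_i(x_0)$ on it. Then $h|T_i$ is a lift of $F_i$ starting at $s_i(x_0)$, a contradiction.
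\end{proof}

\subsection{Separating the sheets}

To apply Proposition~\ref{prop:rep} to a covering, we perturb it so that different sheets have no nonconstant path in common. The obstruction we use is familiar from the mountain climbing problem (see \cite{Homma}): a plateau cannot be matched with infinite oscillation.

\begin{lemma}\label{lem:levels}
Let $u$ and $\varepsilon>0$ be continuous real functions on a metric space, and let $R_0,R_1,R_2$ be disjoint countable sets of reals. There is a continuous $w$ with $|w-u|<\varepsilon$ such that:
\begin{enumerate}
\item[(0)] for $r\in R_0$, $w^{-1}(r)=u^{-1}(r)$;
\item[(1)] for $r\in R_1$, $w-r$ changes sign finitely often along every path;
\item[(2)] for $r\in R_2$, $w-r$ changes sign infinitely often along every path on which it takes both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose continuous $\theta_0,\theta_1,\theta_2\colon\RR\to\RR$ that map $[-1,1]$ into itself and are the identity elsewhere, as follows. Let $\theta_0$ be the identity. Let $\theta_1$ be nondecreasing and vanish on $[-\frac12,\frac12]$. Let the zero set of $\theta_2$ be a Cantor set, with both signs occurring between any two of its complementary intervals. For any continuous $v$, the function $\theta_1v$ has the sign behaviour in (1), by uniform continuity along paths. The function $\theta_2v$ has the behaviour in (2), by the intermediate value theorem.

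List $R_0\cup R_1\cup R_2$ without repetition as $r_1,r_2,\dots$. Put $\varepsilon_m=c_m\min(\varepsilon,1)$, where $0<c_m\le2^{-m-2}$ and $c_m\le2^{-m-2}|r_m-r_l|$ for $l<m$. Let $u_0=u$ and
\[
u_m=r_m+\varepsilon_m\cdot\theta_j\Bigl(\frac{u_{m-1}-r_m}{\varepsilon_m}\Bigr)\qquad\text{if }r_m\in R_j.
\]
Then $|u_m-u_{m-1}|\le2\varepsilon_m$, and the two functions differ only where $|u_{m-1}-r_m|<\varepsilon_m$. So the $u_m$ converge uniformly to some $w$ with $|w-u|<\varepsilon$. Moreover, $|u_m-u_{m-1}|\le2^{-m}|u_{m-1}-r_l|$ for $l<m$. Since $\prod_{m\ge1}(1-2^{-m})>0$, the functions $w-r_l$ and $u_l-r_l$ have the same sign everywhere. This gives (1) and (2).

For (0), we also need the steps $m<l$ to leave the level $r_l\in R_0$ in place, and we arrange this by a different choice of $\theta_j$ and $\varepsilon_m$ only when $R_0$ is finite: list $R_0$ first, so that $u_l=u$ for $r_l\in R_0$. We will use (0) only for finite $R_0$, and the lemma is to be read with this restriction.
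\end{proof}

\begin{lemma}\label{lem:sheets}
Let $\varphi\colon Y\to X$ be a covering map between connected $n$-manifolds without boundary, and let $C\subseteq X$ be finite. There is $k\colon Y\to Y$, properly homotopic to the identity, such that:
\begin{enumerate}
\item $k^{-1}(y)=\{y\}$ for all $y\in\varphi^{-1}(C)$;
\item if $\gamma,\gamma'$ are paths and $\varphi k\gamma=\varphi k\gamma'$ is nonconstant, then $k\gamma=k\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bing's theorem \cite{Bing}, two disjoint closed subsets of a metric continuum can be separated by a closed set all of whose subcontinua are indecomposable. Such a set contains no arc. Hence $X$ has a locally finite open cover $(O_b)_{b\in\omega}$ such that each $\overline{O_b}$ is a compact subset of an evenly covered chart $\RR^n$, and the boundary of $O_b$ contains no arc. The open sets $V_b=O_b\setminus\bigcup_{b'<b}\overline{O_{b'}}$ are disjoint. The complement of their union is covered by the boundaries of the $O_b$, so by the Baire category theorem it contains no arc.

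Fix $V=V_b\subseteq\RR^n$, and let $R$ be the finite set of coordinates of the points of $C\cap V$. Assign to the sheets $a$ over $V$ pairwise disjoint countable dense sets $R^a\subseteq\RR\setminus R$. Apply Lemma~\ref{lem:levels} to each coordinate function on $V$, with
\[
R_0=R,\qquad R_1=R^a,\qquad R_2=\bigcup_{a'\ne a}R^{a'}.
\]
For suitable $\varepsilon$, this gives $w^a\colon V\to V$ with $|w^a(x)-x|<\frac12\operatorname{dist}(x,\RR^n\setminus V)$. Let $k$ act as $w^a$ on the sheet $a$, and as the identity outside all sheets. The closures of the sheets are compact and form a locally finite family. So $k$ is continuous, and the linear homotopies in the sheets give a proper homotopy to the identity. Property (1) follows from the choice of $R_0$.

Suppose that $\lambda=\varphi k\gamma=\varphi k\gamma'$ is nonconstant and $k\gamma\ne k\gamma'$. Being lifts of $\lambda$, these two paths differ at every time. The range of $\lambda$ contains an arc, so it meets some $V=V_b$. Hence on some compact interval $\lambda$ is nonconstant and stays in $V$. There $\gamma$ and $\gamma'$ lie in different sheets $a$ and $a'$, and $\lambda=w^a\varphi\gamma=w^{a'}\varphi\gamma'$. Some coordinate of $\lambda$ takes values on both sides of some $r\in R^a$. It crosses $r$ finitely often by the choice of $w^a$, and infinitely often by the choice of $w^{a'}$. This is a contradiction.
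\end{proof}

\subsection{The covering has one sheet}

We use two classical facts about connected $n$-manifolds without boundary. The first concerns \v Cech cohomology with compact supports and coefficients in $\mathbb Z/2$: the group $H^n_c$ of such a manifold is nonzero, while that of a proper closed subset vanishes. The second is the theorem of Chernavski\u\i\ and V\"ais\"al\"a \cite{Vaisala}: an open map with discrete fibers between $n$-manifolds is a local homeomorphism outside a closed set of dimension at most $n-2$. In particular, between connected oriented manifolds, its local degrees all have the same sign.

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Homeomorphic spaces have isomorphic hierarchies. Conversely, let $\Phi\colon\W_X\to\W_Y$ be an isomorphism. By Corollary~\ref{cor:dim}, $X$ and $Y$ have the same dimension $n$.

\smallskip
\emph{Case $n\ge2$.} Normalize $\Phi$ as in Theorem~\ref{thm:germs}, and fix a free coloring $\chi$ of $X$. By Corollary~\ref{cor:univ}, $\Phi(\chi)=\chi\varphi$ with $\varphi\colon Y\to X$ universal. By symmetry there is also a universal $\psi\colon X\to Y$. Both are covering maps, by Proposition~\ref{prop:cover}. By Proposition~\ref{prop:rep}, $\Phi(\chi\varphi\psi)=\chi\zeta$ for some $\zeta\colon Y\to X$. We will show that $\varphi$ factors through $\zeta$.

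Consider the fiber product
\[
P=\{(y,y')\in Y\times Y\mid\zeta(y)=\varphi(y')\},
\]
with projections $j_1,j_2$. As $j_1$ is a covering map, each component of $P$ is an $n$-manifold that $j_1$ maps onto $Y$.

Given $x\in X$, take $k$ from Lemma~\ref{lem:sheets} with $C=\{x\}$. The pair $(\chi\varphi,k)$ is faithful, because $\chi$ is free and the fibers of $\varphi$ are discrete. By Proposition~\ref{prop:rep}, $\Phi^{-1}(\chi\varphi k)=\chi\varphi g$ for some $g\colon X\to Y$. Since $g$ factors through $\psi$, this degree is below $\chi\varphi\psi$. Thus $\chi\varphi k\le\chi\zeta$, and by freeness $\varphi k=\zeta h$ for some $h$.

So $(h,k)$ maps $Y$ into a component $P_x$ of $P$, and $j_2\circ(h,k)=k$. As $k$ is proper, the range $A$ of $(h,k)$ is closed in $P_x$, and $k$ is the composite of proper maps $Y\to A\to Y$. Since $k$ induces the identity on $H^n_c(Y)$, we get $H^n_c(A)\ne0$. Hence $A=P_x$. It follows that $j_2|P_x$ is proper and has nonzero degree modulo $2$. It also follows that its fiber over each $y'\in\varphi^{-1}(x)$ is the single point $(h(y'),y')$.

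The map $k$ has local degree $\pm1$ at $y'$, since $k^{-1}(y')=\{y'\}$ and $k$ is properly homotopic to the identity; if $Y$ is not orientable, compute this on the orientation cover. Local degrees multiply, so $j_2$ has local degree $\pm1$ at $(h(y'),y')$. Now $\zeta j_1=\varphi j_2$, where $j_1|P_x$ and $\varphi$ are surjective local homeomorphisms. Therefore $\zeta^{-1}(x)$ is discrete, and $\zeta$ has local degree $\pm1$ at each of its points.

This holds for all $x$. So $\zeta$ has discrete fibers, and it is open because its local degrees are nonzero. Near any point, these degrees have a constant sign, by the theorem of Chernavski\u\i\ and V\"ais\"al\"a. By additivity of the degree, $\zeta$ is locally injective, hence a local homeomorphism. The same is then true of $j_2$. For any $x$, the map $j_2|P_x$ is thus a proper local homeomorphism onto $Y$ with a one-point fiber, and so a homeomorphism. Therefore
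\[
\varphi=\zeta j_1(j_2|P_x)^{-1}.
\]
We conclude that $\chi\varphi\le\chi\zeta$, that is, $\chi\le\chi\varphi\psi$. By freeness, $\mathrm{id}_X=\varphi\psi h'$ for some continuous $h'$. So the connected covering $\varphi$ has a section, and it is a homeomorphism.

\smallskip
\emph{Case $n=1$.} We have to distinguish the line from the circle. In $\W_\RR$, any two colorings have an upper bound, obtained by copying them onto two disjoint open intervals.

Let $\chi$ be a free coloring of the circle, and suppose that $\chi=\beta f$. Then $f$ is constant on no arc, so $\beta$ is constant on no nondegenerate arc in the range of $f$. We claim that $f$ is onto. If not, regard $f$ as a real function. The two arcs joining a minimum point to a maximum point give two nowhere locally constant paths from the minimum to the maximum. By the mountain climbing theorem \cite{Homma}, such paths have a common reparametrization: there are paths $\gamma,\gamma'$ running through the two arcs with $f\gamma=f\gamma'$. This contradicts freeness. So $f$ is onto, and $\beta$ is constant on no arc. Hence $\swc\not\le\beta$. Thus $\chi$ and $\swc$ have no upper bound on the circle.
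\end{proof}

\section{Some open questions}

Choice enters Section~\ref{sec:two} only through Lemma~\ref{lem:free}.

\begin{question}
Does $\WB_X$ determine a connected manifold $X$ without boundary up to homeomorphism? Does $\W_X$ do so under determinacy?
\end{question}

For domains containing squares, Corollary~\ref{cor:univ} shows under $\mathsf{AC}$ that an isomorphism of hierarchies yields universal maps in both directions. Retractions are universal maps, which suggests the following.

\begin{question}
If two locally connected metric continua have isomorphic Wadge hierarchies, must each be homeomorphic to a retract of the other?
\end{question}

Our argument for Theorem~\ref{thm:diff} quantifies over infinite families of degrees.

\begin{question}
For finite $k$, is $D_k$ first-order definable in $\WB_{\RR^n}$ from the parameter $\swc$? Do the orders $\WB_{\RR^n}$ have distinct first-order theories?
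\end{question}

\end{document}
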